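\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[mathscr]{eucal}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\CL}{\mathscr L}
\newcommand{\CV}{\mathscr V}
\newcommand{\CS}{\mathscr S}
\newcommand{\CK}{\mathscr K}
\newcommand{\CQ}{\mathscr Q}
\newcommand{\CJ}{\mathscr J}
\newcommand{\La}{\mathbf L}
\newcommand{\K}{\mathbf K}
\newcommand{\M}{\mathbf M}
\newcommand{\X}{\mathbf X}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Idl}{Idl}
\DeclareMathOperator{\Filt}{Filt}
\DeclareMathOperator{\cl}{cl}
\newcommand{\jn}[1]{\langle #1\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\nle}{\nleqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\named}[1]{\textup{(\textbf{#1})}}

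\title{Canonical extensions and first-order semantics\\ for varieties of modular lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which varieties of modular lattices are closed under canonical extensions. If a modular variety satisfies Huhn's $n$-distributive law for some~$n$, then the canonical extension of each member is doubly algebraic and satisfies the same identities as that member. In every other case the canonical extensions of the members generate the variety of all lattices. Canonicity is therefore decidable for finitely based modular varieties. We also characterise, by explicit identities, the modular varieties which are generated by an elementary class of polarities, or of graphs. The two classifications differ: the variety of $n$-distributive modular lattices is canonical for every~$n$, but is elementarily generated only for $n\le 2$. Thus the converse of Fine's theorem fails for classical, finitely based varieties of lattices.
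\end{abstract}

\section{Introduction}\label{intro}

Two questions have guided the study of canonical extensions. Which varieties are \emph{canonical}, that is, closed under canonical extensions? And which of these are determined by a first-order class of relational structures? In this paper we answer both questions for varieties of modular lattices.

Varieties will be taken within the variety $\CL$ of bounded lattices, and $\La^\delta$ will denote the canonical extension of $\La\in\CL$. Gehrke and Harding~\cite{GH01} obtained $\La^\delta$ from a polarity between filters and ideals. Craig, Haviar and Priestley~\cite{CHP13}, whose paper is our starting point, obtained it as the lattice $\mathrm C(\X)$ of maximal partial edge-preserving maps from Plo\v{s}\v{c}ica's dual graph $\X$ of $\La$ into the two-element chain. In form, their construction parallels the one which Priestley duality supplies for distributive lattices. But a distributive lattice has a canonical extension which is doubly algebraic and again distributive, and one would like to know how far this part of the parallel extends.

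On the positive side, a class closed under ultraproducts and canonical extensions generates a canonical variety~\cite{GH01}. This covers the varieties generated by lattices of bounded length. On the negative side, $\La^\delta$ need not even be a continuous lattice (see Gehrke and Vosmaer~\cite{GV11}). Harding~\cite{H98} proved that it need not be modular when $\La$ is, and later gave an explicit example~\cite{H19}.

For modular varieties the dividing line turns out to be given by Huhn's \emph{$n$-distributive laws}~\cite{Hu72},
\[
x\wedge\bigvee_{i=0}^{n}y_i\;=\;\bigvee_{k=0}^{n}\Bigl(x\wedge\bigvee_{i\ne k}y_i\Bigr)\qquad(n\ge1).
\]
The case $n=1$ is distributivity, and the subspace lattice of a vector space is $n$-distributive just when the dimension is at most~$n$. In Section~\ref{pos} we prove that, if $\La$ is modular and $n$-distributive, then $\La^\delta$ is doubly algebraic and satisfies every identity of~$\La$. In Section~\ref{neg} we prove that, over any field, every bounded lattice is a homomorphic image of a sublattice of the canonical extension of a subspace lattice. These results combine to give our first principal result, Theorem~\ref{dichotomy}:
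\begin{quote}
\emph{the canonical extensions of the members of a modular variety $\CV$ generate $\CV$ if $\CV$ is $n$-distributive for some $n$, and generate $\CL$ otherwise.}
\end{quote}
As a corollary, one can decide whether a finite set of identities defines a canonical variety of modular lattices.

The second question stems from Fine's theorem~\cite{F75} that the modal logic of an elementary class of frames is canonical. Goldblatt~\cite{G18}, using work of Gehrke, Harding and Venema~\cite{GHV06}, proved the corresponding theorem for lattices and polarities. For modal logics the converse was refuted by Goldblatt, Hodkinson and Venema~\cite{GHV04}, by means of varieties built for the purpose from Erd\H{o}s graphs. Our second principal result, Theorem~\ref{elem}, characterises the elementarily generated modular varieties by a family of identities indexed by finite trees. It leads to Theorem~\ref{fine}:
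\begin{quote}
\emph{every $2$-distributive modular variety is elementarily generated, whereas the variety of $3$-distributive modular lattices, and the variety generated by the subgroup lattice of $\mathbb Z^3$, are canonical but not elementarily generated.}
\end{quote}

We mention some related work on other completions. Herrmann, Pickering and Roddy~\cite{HPR94} embedded each modular lattice, within its variety, into an algebraic lattice whose completely join-irreducible elements are join-dense. Santocanale and Wehrung~\cite{SW13} did the same for $n$-distributive lattices. Wehrung~\cite{W05} showed that the subspace lattice of an infinite-dimensional space embeds into no doubly algebraic lattice. Finally, Theorem~\ref{universal} may be compared with Harding's theorem~\cite{H93} that every lattice embeds into the MacNeille completion of a distributive lattice.

\section{The framework for the classification}\label{prelim}

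Here we collect the standard facts we shall use, and prove the lemmas on modular lattices on which the later sections depend.

We write $\Var(\La)$ for the variety generated by $\La$. It contains every sublattice $\K$ of $\La$ which has bounds of its own, since $\K$ is a homomorphic image of $K\cup\{0,1\}$. It also contains the ideal lattice $\Idl(\La)$, which is algebraic, and the filter lattice $\Filt(\La)$, which we order by reverse inclusion and which is dually algebraic. We write $\Sub(W)$ for the lattice of submodules of a module $W$. An identity which fails in $\Sub(W)$ already fails in $\Sub(W_0)$ for some finitely generated submodule $W_0$.

An element $j$ of a lattice is a \emph{point} if there is a largest element $j_*$ strictly below it; \emph{copoints} are defined dually. In a complete lattice the points are the completely join-irreducible elements. In an algebraic lattice, finite meets distribute over up-directed joins, every point is compact, and the copoints are meet-dense (see \cite[Section~2]{SW13}). A lattice is \emph{doubly algebraic} if it and its dual are algebraic.

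We regard $\La$ as a sublattice of $\La^\delta$. Meets and joins in $\La^\delta$ of subsets of $L$ are called \emph{filter elements} and \emph{ideal elements}, respectively. The complete lattice $\La^\delta$ is characterised by two properties.
\begin{itemize}
\item \emph{Density}: the filter elements are join-dense and the ideal elements are meet-dense.
\item \emph{Compactness}: if $A,B\subseteq L$ and $\bigwedge A\le\bigvee B$, then the same inequality holds for some finite subsets of $A$ and $B$.
\end{itemize}
By \cite[Section~3]{GH01}, the filter elements form a sublattice $\mathbb F(\La^\delta)$ isomorphic to $\Filt(\La)$, and the points of $\La^\delta$ are filter elements and are join-dense. The construction commutes with passage to the dual lattice.

Huhn~\cite{Hu72} proved that a modular lattice is $n$-distributive if and only if its dual is. We shall use the law through the following consequence, obtained by applying it repeatedly.
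\begin{itemize}
\item[(P)] In an $n$-distributive lattice, a join-irreducible element which is below the join of a finite set is below the join of at most $n$ members of that set.
\end{itemize}

Our first lemma combines (P) with a classical computation for two chains in a modular lattice.

\begin{lem}\label{chain}
Let $j$ be a join-irreducible element of an $n$-distributive modular lattice, and suppose that
\[
j\le(a_0\wedge\dots\wedge a_{k-1})\vee(a_k\wedge\dots\wedge a_n)\qquad\text{for }k=1,\dots,n.
\]
Then $j\le a_k$ for some $k\in\{0,\dots,n\}$.
\end{lem}

\begin{proof}
For $0\le k\le n+1$ put $u_k=\bigwedge_{l<k}a_l$ and $w_k=\bigwedge_{l\ge k}a_l$, empty meets being~$1$. For $i\le n$ put $y_i=u_i\wedge w_{i+1}=\bigwedge_{l\ne i}a_l$. We claim that
\[
\bigwedge_{k=1}^{r}(u_k\vee w_k)=y_0\vee\dots\vee y_{r-1}\vee u_r\qquad(1\le r\le n+1).
\]
This is clear for $r=1$. Since $y_0,\dots,y_{r-1}\le w_{r+1}$ and $u_{r+1}\le u_r$, two applications of modularity give
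\[
(y_0\vee\dots\vee y_{r-1}\vee u_r)\wedge(u_{r+1}\vee w_{r+1})
=y_0\vee\dots\vee y_{r-1}\vee(u_r\wedge w_{r+1})\vee u_{r+1},
\]
which is the inductive step. As $w_{n+1}=1$ and $u_{n+1}\le y_0$, the case $r=n+1$ yields $j\le y_0\vee\dots\vee y_n$. By (P), there is $k$ with $j\le\bigvee_{i\ne k}y_i\le a_k$.
\end{proof}

The next lemma is a form of the principle, basic to \cite{HPR94}, that joins in a modular lattice are computed along lines. Note that no continuity is assumed.

\begin{lem}\label{lines}
Let $J$ be a join-dense subset of a complete modular lattice, with $0\in J$. Then, for all $a,b,c$,
\[
a\wedge(b\vee c)=\bigvee\{\,a\wedge(p\vee q)\mid p,q\in J,\ p\le b,\ q\le c\,\}.
\]
\end{lem}

\begin{proof}
Let $y=\bigvee\{\,a\wedge(p\vee c)\mid p\in J,\ p\le b\,\}$, so that $a\wedge c\le y\le a\wedge(b\vee c)$. If $p\in J$ and $p\le b\wedge(a\vee c)$, then
\[
p\le(p\vee c)\wedge(a\vee c)=c\vee(a\wedge(p\vee c))\le c\vee y.
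\]
Hence $b\wedge(a\vee c)\le c\vee y$, and so $(a\vee c)\wedge(b\vee c)=c\vee(b\wedge(a\vee c))\le c\vee y$. Meeting with $a$ gives $a\wedge(b\vee c)\le a\wedge(c\vee y)=(a\wedge c)\vee y=y$. Thus $a\wedge(b\vee c)=y$. Now apply this equality to each $a\wedge(c\vee p)$.
\end{proof}

That a failure of $n$-distributivity produces a projective geometry is known from the theory of frames \cite{Hu72,HH76}. We give a direct proof of the version we need. The use of minimal covers follows Nation~\cite{N90}.

\begin{lem}\label{geometry}
Let $n\ge3$ and let $\La$ be modular but not $n$-distributive. Then $\Sub(k^{n+1})\in\Var(\La)$ for some prime field $k$.
\end{lem}

\begin{proof}
We work in the dually algebraic lattice $\Filt(\La)$. Its points are join-dense, so there are a point $j$ and elements $y_0,\dots,y_n$ such that
\[
j\le t:=\bigvee_iy_i\qquad\text{and}\qquad j\nle z_l:=\bigvee_{i\ne l}y_i\quad(0\le l\le n).
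\]
Finite joins distribute over down-directed meets. So, by Zorn's Lemma, we may decrease $(y_0,\dots,y_n)$ until it is minimal subject to $j\le\bigvee_iy_i$. By modularity this inequality survives the replacement of $y_l$ by $y_l\wedge(j\vee z_l)$. Hence $y_l\le j\vee z_l$, that is, $t=j\vee z_l$.

Put $h_l=j_*\vee z_l$. Then $j\vee h_l=t$ and $j\wedge h_l=j_*\vee(j\wedge z_l)=j_*$, so $t$ covers $h_l$. Also $y_i\le h_l$ if and only if $i\ne l$. Therefore, with $z=\bigwedge_lh_l$, the interval $[z,t]$ is a modular lattice of length $n+1$. It is complemented, because its least element is a meet of coatoms.

The atom $j\vee z$ of $[z,t]$ lies below no $h_l$. This makes $[z,t]$ directly indecomposable: in a non-trivial product the atom would have the form $(p,0)$, say, and at least one $h_l$ would have the form $(1,h)$. By the coordinatisation theorem for projective geometries (see \cite[Chapter~13]{CD73}), $[z,t]\cong\Sub(D^{n+1})$ for a division ring $D$. If $k$ is the prime field of $D$, then extension of scalars embeds $\Sub(k^{n+1})$ in this lattice.
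\end{proof}

\begin{prop}\label{allspaces}
Let $\CV$ be a modular variety which is not $n$-distributive for any~$n$. Then there is a prime field $k$ such that $\Sub(W)\in\CV$ for every vector space $W$ over $k$.
\end{prop}

\begin{proof}
It suffices to treat finite-dimensional spaces. For each $n\ge3$, Lemma~\ref{geometry} gives a prime field $k_n$ with $\Sub(k_n^{\,m})\in\CV$ for all $m\le n+1$. If some field occurs infinitely often, we are done. Otherwise, for each $m$ we have $\Sub(\mathbb F_p^{\,m})\in\CV$ for infinitely many primes $p$. A non-principal ultraproduct of these lattices is isomorphic to $\Sub(F^m)$ for a field $F$ of characteristic~$0$, and so contains $\Sub(\mathbb Q^m)$.
\end{proof}

\section{Canonical extensions of $n$-distributive modular lattices}\label{pos}

Compactness of $\La^\delta$ controls joins of elements of $L$. Lemma~\ref{chain} allows us to extend this control to joins of filter elements.

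\begin{prop}\label{compact}
\named{Compactness of points} Let $\La$ be modular and $n$-distributive. Then every point of $\La^\delta$ is compact.
\end{prop}

\begin{proof}
Let $j$ be a point. The filter elements are join-dense and closed under finite joins. So it suffices to take a non-empty up-directed set $X$ of filter elements, none of them above $j$, and to prove that $j\nle\bigvee X$.

By Zorn's Lemma there is an ideal $I$ of $\La$ maximal with respect to the property
\begin{equation}\label{avoid}
j\nle c\vee x\qquad\text{for all }c\in I\text{ and }x\in X.
\end{equation}
The set $P=\{\,c\vee x\mid c\in I,\ x\in X\,\}$ is up-directed and consists of filter elements. By \eqref{avoid}, each member of $P$ is below some $a\in L$ with $j\nle a$.

We claim that every member of $X$ is below a member of $I$. Suppose that $p_0\in X$ is not. Then each $a\in L$ with $a\ge p_0$ lies outside $I$, and the maximality of $I$ gives $p\in P$ with $j\le a\vee p$. We may therefore choose, in the order $a_0,p_1,a_1,\dots,p_n,a_n$, elements $a_k\in L$ and $p_k\in P$ such that $p_0\le p_1\le\dots\le p_n$ and
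\[
p_k\le a_k,\quad j\nle a_k\quad(0\le k\le n),\qquad
j\le(a_0\wedge\dots\wedge a_{k-1})\vee p_k\quad(1\le k\le n).
\]
The choice of $p_k$ is possible because $a_0\wedge\dots\wedge a_{k-1}\ge p_0$ and $P$ is up-directed. Now $p_k\le a_k\wedge\dots\wedge a_n$. The lattice $\mathbb F(\La^\delta)$ is modular and $n$-distributive, and $j$ is join-irreducible in it. So Lemma~\ref{chain} gives $j\le a_k$ for some $k$. This contradiction proves the claim.

Hence $\bigvee X\le\bigvee I$. If $j\le\bigvee I$ then, $j$ being a filter element, compactness would give $c\in I$ with $j\le c$, contrary to \eqref{avoid}.
\end{proof}

\begin{thm}\label{preserve}
\named{Preservation} Let $\La$ be modular and $n$-distributive. Then $\La^\delta$ is doubly algebraic and belongs to $\Var(\La)$.
\end{thm}

\begin{proof}
The points of $\La^\delta$ are join-dense and compact, so $\La^\delta$ is algebraic. The hypotheses are self-dual, so it is also dually algebraic.

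Consider the map $I\mapsto\bigvee I$ from $\Idl(\mathbb F(\La^\delta))$ to $\La^\delta$. It preserves joins and bounds, and it is surjective by density. Since $\La^\delta$ is algebraic,
\[
\bigvee I\wedge\bigvee I'=\bigvee\{\,x\wedge x'\mid x\in I,\ x'\in I'\,\}=\bigvee(I\cap I').
\]
So $\La^\delta$ is a homomorphic image of $\Idl(\Filt(\La))$, which lies in $\Var(\La)$.
\end{proof}

\section{Canonical extensions of subspace lattices}\label{neg}

Fix a field $k$ and a lattice $\K\in\CL$. We shall build a vector space $W$ over $k$ for which $\K$ is a homomorphic image of a sublattice of $\Sub(W)^\delta$. Inequalities $c\le c_0\vee c_1$ in $\K$ will be imitated by splitting a vector into two summands, and inequalities $d\ge d_0\wedge d_1$ by splitting a linear functional. A splitting of each kind gives a $2\times2$ matrix of scalars with prescribed row and column sums. We can make any one entry of such a matrix vanish, but in general not two diagonally opposite entries. So we shall make many copies of each splitting, and take limits along filters chosen so that two opposite entries are never both required to vanish.

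Let $S=\omega\times\omega_1$. We use four sets of filters on $S$, of which the last two are borrowed from the edges of the Tychonoff plank:
\begin{itemize}
\item $\Phi_0$ consists of the principal filters generated by the singletons;
\item $\Phi_1$ consists of one filter, generated by the sets $[i,\omega)\times[\xi,\omega_1)$;
\item $\Psi_0$ contains, for each $i<\omega$, the filter generated by the sets $\{i\}\times[\xi,\omega_1)$, $\xi<\omega_1$;
\item $\Psi_1$ contains, for each $\xi<\omega_1$, the filter generated by the sets $[i,\omega)\times\{\xi\}$, $i<\omega$.
\end{itemize}
Define four sets of pairs $((i,\xi),(i',\xi'))\in S\times S$ by the conditions
\[
U_{00}\colon\ \xi<\xi',\qquad U_{11}\colon\ \xi>\xi',\qquad U_{01}\colon\ i<i',\qquad U_{10}\colon\ i>i'.
\]

\begin{lem}\label{plank}
The following hold.
\begin{enumerate}[\upshape(i)]
\item If a set $N_\varphi\in\varphi$ is chosen for each $\varphi\in\Phi_0\cup\Phi_1$, then $N_{\varphi_0}\cap N_{\varphi_1}\ne\emptyset$ for some $\varphi_0\in\Phi_0$ and $\varphi_1\in\Phi_1$. The same is true of $\Psi_0$ and $\Psi_1$.
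\item If $\varphi\in\Phi_\eps$ and $\psi\in\Psi_\eta$, then $N\times N'\subseteq U_{\eps\eta}$ for some $N\in\varphi$ and $N'\in\psi$.
\item $U_{00}\cap U_{11}=\emptyset$ and $U_{01}\cap U_{10}=\emptyset$.
\end{enumerate}
\end{lem}

\begin{proof}
In (i), let $\varphi_0$ be principal at an element of $N_{\varphi_1}$. For the second assertion, the set chosen from the $i$th member of $\Psi_0$ contains some $\{i\}\times[\xi_i,\omega_1)$. Put $\xi=\sup_i\xi_i<\omega_1$. The set chosen from the $\xi$th member of $\Psi_1$ contains some $(i,\xi)$, and this is the required common element.

In each of the four cases of (ii), the coordinate which has to be the smaller is constant on a member of one filter. The coordinate which has to be the larger exceeds that constant on a member of the other filter. Part (iii) is clear.
\end{proof}

We define \emph{join words} $\sigma$, with labels $\lambda(\sigma)\in K$, recursively. Each $c\in K$ is a join word of length~$0$, with label $c$. To a join word $\sigma$ we may append any \emph{step} $(c_0,c_1,\eps,s)$ in which
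\[
c_0,c_1\in K,\qquad\lambda(\sigma)\le c_0\vee c_1,\qquad\eps\in\{0,1\},\qquad s\in S.
\]
The new word has label $c_\eps$. We call $\eps$ the \emph{side} of the step and $s$ its \emph{index}. Two one-step extensions of $\sigma$ which differ only in the side of the last step are \emph{twins}, and are written $\sigma0$ and $\sigma1$. \emph{Meet words} $\tau$ are defined in the same way, except that a step $(d_0,d_1,\eta,s')$ may be appended when $\lambda(\tau)\ge d_0\wedge d_1$.

A pair $(\sigma,\tau)$, consisting of a join word and a meet word, is \emph{null} if $\lambda(\sigma)\le\lambda(\tau)$ and $(s,s')\in U_{\eps\eta}$ whenever $\sigma$ has a step with side $\eps$ and index $s$ and $\tau$ has a step with side $\eta$ and index $s'$. It is immediate that
\begin{itemize}
\item[(N)] if $(\sigma0,\tau)$ and $(\sigma1,\tau)$ are both null, or $(\sigma,\tau0)$ and $(\sigma,\tau1)$ are both null, then $(\sigma,\tau)$ is null.
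\end{itemize}

\begin{lem}\label{pairing}
There are scalars $f(\sigma,\tau)\in k$, for all join words $\sigma$ and meet words $\tau$, such that
\begin{enumerate}[\upshape(i)]
\item $f(\sigma,\tau)=f(\sigma0,\tau)+f(\sigma1,\tau)$ and $f(\sigma,\tau)=f(\sigma,\tau0)+f(\sigma,\tau1)$, for all twins;
\item $f(\sigma,\tau)=0$ if $(\sigma,\tau)$ is null;
\item $f(c,d)=1$ if $c,d$ are words of length $0$ with $c\nle d$.
\end{enumerate}
\end{lem}

\begin{proof}
We use recursion on the sum $r$ of the two lengths. For $r=0$ the values are dictated by (ii) and (iii). For $r\ge1$, the pairs of total length $r$ are partitioned into blocks of the forms
\[
\{\sigma0,\sigma1\}\times\{d\},\qquad\{c\}\times\{\tau0,\tau1\},\qquad\{\sigma0,\sigma1\}\times\{\tau0,\tau1\},
\]
where $c$ and $d$ have length $0$. Each equation in (i) whose right-hand side has total length $r$ involves only one block, so the blocks may be treated separately.

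In a block of the first form we need two scalars with sum $f(\sigma,d)$. If both pairs are null, this sum is $0$ by (N), and we take both scalars to be $0$. Otherwise we assign the whole sum to a pair which is not null, and $0$ to the other pair. The second form is symmetric.

In a block of the third form we need a $2\times2$ matrix with row sums $f(\sigma\eps,\tau)$ and column sums $f(\sigma,\tau\eta)$. The row sums and the column sums both add up to $f(\sigma,\tau)$. Hence such a matrix exists, and any one entry may be prescribed. Let $s$ and $s'$ be the indices of the last steps of $\sigma0$ and $\tau0$. If $(\sigma\eps,\tau\eta)$ is null then $(s,s')\in U_{\eps\eta}$, so by Lemma~\ref{plank}(iii) no two null positions are diagonally opposite. Thus there is at most one null position, or else the null positions form a single row or a single column. If there is a null position, we prescribe the entry $0$ at one of them. If there is a second, the sum of their common row or column is $0$ by (N), and so the second entry vanishes too.
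\end{proof}

Let $v_\sigma$ be the function $\tau\mapsto f(\sigma,\tau)$. Let $W$ be the vector space spanned by these functions, and put $\La=\Sub(W)$. By Lemma~\ref{pairing}(i),
\begin{equation}\label{additive}
v_\sigma=v_{\sigma0}+v_{\sigma1}\qquad\text{and}\qquad v(\tau)=v(\tau0)+v(\tau1)\quad\text{for all }v\in W.
\end{equation}

A \emph{join scheme} $p$ is defined and labelled like a join word, except that a step with side $\eps$ carries a filter from $\Phi_\eps$ in place of an index. Let these filters be $\varphi_1,\dots,\varphi_r$. For $\vec N=(N_1,\dots,N_r)$ with $N_i\in\varphi_i$, an \emph{$\vec N$-instance} of $p$ is a word obtained by replacing each $\varphi_i$ by an element of $N_i$. \emph{Meet schemes} $h$ and their instances are defined likewise, using $\Psi_\eta$. Put
\begin{align*}
p[\vec N]&=\operatorname{span}\{\,v_\sigma\mid\sigma\text{ is an $\vec N$-instance of }p\,\},\\
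h[\vec N]&=\{\,v\in W\mid v(\tau)=0\text{ for every $\vec N$-instance $\tau$ of }h\,\}.
\end{align*}
The subspaces $p[\vec N]$ form a down-directed subset of $L$, whose meet in $\La^\delta$ we denote by $\widehat p$. The subspaces $h[\vec N]$ form an up-directed subset, whose join in $\La^\delta$ we denote by $\widehat h$.

\begin{lem}\label{schemes}
Let $p$ be a join scheme and $h$ a meet scheme.
\begin{enumerate}[\upshape(i)]
\item If $\lambda(p)\le\lambda(h)$, then $\widehat p\le\widehat h$.
\item If $\lambda(p)\le c_0\vee c_1$, then $\widehat p\le\bigvee\{\,\widehat q\mid q\text{ is a join scheme with label $c_0$ or $c_1$}\,\}$.
\item If $\lambda(h)\ge d_0\wedge d_1$, then $\widehat h\ge\bigwedge\{\,\widehat g\mid g\text{ is a meet scheme with label $d_0$ or $d_1$}\,\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Apply Lemma~\ref{plank}(ii) to each step of $p$ and each step of $h$, and take finite intersections. We obtain $\vec N$ and $\vec N'$ such that each $\vec N$-instance of $p$ forms a null pair with each $\vec N'$-instance of $h$. Then $\widehat p\le p[\vec N]\le h[\vec N']\le\widehat h$.

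(ii) For $\eps\in\{0,1\}$ and $\varphi\in\Phi_\eps$, let $q_\varphi$ be $p$ followed by $(c_0,c_1,\eps,\varphi)$. By density, it suffices to show that $\widehat p\le\bigvee I$ whenever $I$ is an ideal of $\La$ with $\widehat{q_\varphi}\le\bigvee I$ for all $\varphi$. By compactness, for each $\varphi$ some subspace $q_\varphi[\vec N^\varphi,N_\varphi]$ belongs to $I$. By Lemma~\ref{plank}(i) there are $\varphi_0\in\Phi_0$, $\varphi_1\in\Phi_1$ and $s\in N_{\varphi_0}\cap N_{\varphi_1}$. Let $\vec N$ be the coordinatewise intersection of $\vec N^{\varphi_0}$ and $\vec N^{\varphi_1}$. Extend any $\vec N$-instance $\sigma$ of $p$ to twins by the steps $(c_0,c_1,\eps,s)$. Then \eqref{additive} gives
\[
v_\sigma=v_{\sigma0}+v_{\sigma1}\in q_{\varphi_0}[\vec N^{\varphi_0},N_{\varphi_0}]+q_{\varphi_1}[\vec N^{\varphi_1},N_{\varphi_1}].
\]
Hence $p[\vec N]\in I$, and so $\widehat p\le\bigvee I$.

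(iii) For $\psi\in\Psi_\eta$, let $g_\psi$ be $h$ followed by $(d_0,d_1,\eta,\psi)$. Let $F$ be a filter of $\La$ with $\bigwedge F\le\widehat{g_\psi}$ for all $\psi$. By compactness, for each $\psi$ some $g_\psi[\vec N^\psi,N_\psi]$ belongs to $F$. Choose $\psi_0$, $\psi_1$, $s$ and $\vec N$ as in (ii). The second equation in \eqref{additive} gives
\[
g_{\psi_0}[\vec N^{\psi_0},N_{\psi_0}]\cap g_{\psi_1}[\vec N^{\psi_1},N_{\psi_1}]\subseteq h[\vec N].
\]
Hence $h[\vec N]\in F$ and $\bigwedge F\le\widehat h$. Density completes the proof.
\end{proof}

\begin{thm}\label{universal}
\named{Universality} For every field $k$ and every $\K\in\CL$ there is a vector space $W$ over $k$ such that $\K$ is a homomorphic image of a sublattice of $\Sub(W)^\delta$. Consequently $\CL$ is the only canonical variety, modular or not, which contains $\Sub(k^n)$ for all $n$.
\end{thm}

\begin{proof}
With $W$ as above, define, for $c\in K$,
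\[
\alpha(c)=\bigvee\{\,\widehat p\mid\lambda(p)\le c\,\}\qquad\text{and}\qquad\beta(c)=\bigwedge\{\,\widehat h\mid\lambda(h)\ge c\,\},
\]
where $p$ ranges over join schemes and $h$ over meet schemes. Both maps preserve order. By Lemma~\ref{schemes}, $\alpha$ preserves binary joins, $\beta$ preserves binary meets, and $c\le d$ implies $\alpha(c)\le\beta(d)$. Conversely, suppose that $\alpha(c)\le\beta(d)$. The schemes $c$ and $d$ of length $0$ then give $v_c(d)=0$, so $c\le d$ by Lemma~\ref{pairing}(iii).

The intervals $[\alpha(c),\beta(c)]$ are therefore non-empty and pairwise disjoint. If $x\in[\alpha(c),\beta(c)]$ and $y\in[\alpha(d),\beta(d)]$, then
\[
\alpha(c\vee d)=\alpha(c)\vee\alpha(d)\le x\vee y\le\beta(c\vee d),
\]
and dually $x\wedge y\in[\alpha(c\wedge d),\beta(c\wedge d)]$. So the union of the intervals is a sublattice, with bounds $\alpha(0)$ and $\beta(1)$, and collapsing each interval maps it homomorphically onto $\K$. The last assertion follows, since a variety containing every $\Sub(k^n)$ contains $\Sub(W)$.
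\end{proof}

Free lattices are projective, so each of them actually embeds into some $\Sub(W)^\delta$. We can now put the two halves of the classification together.

\begin{thm}\label{dichotomy}
\named{Canonical modular varieties} For a variety $\CV$ of modular lattices the following are equivalent:
\begin{enumerate}[\upshape(1)]
\item $\CV$ is canonical;
\item the lattices $\La^\delta$, for $\La\in\CV$, generate a proper subvariety of $\CL$;
\item there is no prime field $k$ such that $\Sub(W)\in\CV$ for every vector space $W$ over $k$;
\item $\CV$ is $n$-distributive for some $n$;
\item for every $\La\in\CV$, the lattice $\La^\delta$ is doubly algebraic and belongs to $\Var(\La)$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (5) implies (1) and (1) implies (2). The implications from (2) to (3), from (3) to (4) and from (4) to (5) are given by Theorem~\ref{universal}, Proposition~\ref{allspaces} and Theorem~\ref{preserve}, respectively.
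\end{proof}

\begin{cor}\label{decide}
There is an algorithm which decides whether a finite set of lattice identities, together with the modular law, defines a canonical variety.
\end{cor}

\begin{proof}
Hutchinson and Cz\'edli~\cite{HC78} showed how to compute, from a lattice identity, integers $r$ and $s$ with the following property. For any ring $R$ with unit, the identity holds in the submodule lattices of all $R$-modules if and only if $r\cdot x=s\cdot1$ is solvable in $R$. So condition (3) fails exactly when finitely many such equations are each solvable in one and the same prime field. It suffices to test $\mathbb Q$, and $\mathbb F_p$ for the primes $p$ dividing one of the non-zero integers concerned, since every other prime field behaves as $\mathbb Q$ does.
\end{proof}

\section{First-order semantics for modular varieties}\label{first}

A \emph{polarity} is a two-sorted structure $P=(X,Y,R)$ with $R\subseteq X\times Y$. A subset of $X$ is \emph{stable} if it is an intersection of sets $\{\,x\mid xRy\,\}$, and the stable sets form a complete lattice $P^+$. A variety is \emph{elementarily generated} if it is generated by $\{\,P^+\mid P\in\CS\,\}$ for some class $\CS$ axiomatised by first-order sentences. Goldblatt \cite[Corollary~7.2 and Theorem~7.3]{G18} proved that, if $\CS$ is merely closed under ultraproducts, then the variety obtained is canonical, and is unchanged when $\CS$ is replaced by the least elementary class containing it.

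For a lattice $\M$, the stable sets of $(M,M,\le)$ are the \emph{normal ideals}. These are the ideals $I$ with $I=\cl(I)$, where $\cl(I)$ is the set of elements lying below every upper bound of $I$. They form the MacNeille completion $\overline{\M}$.

We begin by describing the configuration which obstructs elementary generation. For $x=(x',x'')\in L^2$ write $\jn x=x'\vee x''$. A \emph{box} is a non-empty interval $[u,v]$ of $\La^2$. Let $m\ge1$ and $d\ge0$. An \emph{$(m,d)$-tree} in $\La$ consists of elements $a\nle y$ of $L$ and boxes $[u_t,v_t]$, indexed by the sequences $t$ of length at most $d$ over $\{0,\dots,m-1\}$. For $|t|<d$ we require that $[u_{ti},v_{ti}]\subseteq[u_t,v_t]$ for all $i<m$, and that
\begin{equation}\label{tree}
a\le\Bigl\langle\,\bigvee_{i<m}u_{ti}\Bigr\rangle\qquad\text{and}\qquad
a\wedge\Bigl\langle\,\bigwedge_{i<m}v_{ti}\Bigr\rangle\le y.
\end{equation}
The box indexed by the empty sequence is the \emph{root}. An $(m,\omega)$-tree is defined in the same way, using all finite sequences.

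For finite $d\ge1$, take a variable $a$, and a pair $x_w$ of variables for each sequence $w$ of length~$d$. Let $x_t^\wedge$ and $x_t^\vee$ be the coordinatewise meet and join of the $x_w$ for which $w$ extends $t$. We consider the lattice identity
\[
a\wedge\bigwedge_{|t|<d}\Bigl\langle\,\bigvee_{i<m}x_{ti}^\wedge\Bigr\rangle\;\le\;
\bigvee_{|t|<d}\Bigl(a\wedge\Bigl\langle\,\bigwedge_{i<m}x_{ti}^\vee\Bigr\rangle\Bigr).
\tag{$\mathrm T_{m,d}$}
\]

\begin{lem}\label{identity}
A lattice satisfies $(\mathrm T_{m,d})$ if and only if it contains no $(m,d)$-tree.
\end{lem}

\begin{proof}
If the identity fails, the boxes $[x_t^\wedge,x_t^\vee]$ form a tree, with the values of the two sides in the roles of $a$ and $y$. Conversely, given a tree, put $x_w=u_w$. Then $u_t\le x_t^\wedge\le x_t^\vee\le v_t$. By \eqref{tree}, the left-hand side equals $a$ and the right-hand side is below $y$.
\end{proof}

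\begin{prop}\label{necessary}
\named{Bounded depth} Let $\CV$ be an elementarily generated modular variety. Then for every $m$ there is $d$ such that $\CV$ satisfies $(\mathrm T_{m,d})$.
\end{prop}

\begin{proof}
Let $\CV$ be generated from the elementary class $\CS$, and suppose that the conclusion fails for $m$. Then for each $d$ there is $P_d\in\CS$ such that $P_d^+$ contains an $(m,d)$-tree. Add unary predicates for $a$, for $y$, and for the coordinates of all $u_t$ and $v_t$. Stability of a predicate is a first-order condition, and the join and meet of two definable stable sets are uniformly definable. So the Compactness and L\"owenheim--Skolem Theorems give a countable $P\in\CS$ such that $P^+$ contains an $(m,\omega)$-tree. The lattice $P^+$ is modular. It has a countable join-dense subset $J$ containing $0$ and a countable meet-dense subset $H$.

For each branch $b\in m^\omega$, let $x_b$ be the join of the $u_t$ for which $t$ is an initial segment of $b$. Then $x_b\in[u_t,v_t]$ for all such $t$. We consider two kinds of subsets of the product space $m^\omega$.

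First let $h\in H$ with $a\nle h$. By \eqref{tree}, every $t$ has a successor $ti$ with $\jn{u_{ti}}\nle h$. Hence $\{\,b\mid\jn{x_b}\le h\,\}$ is nowhere dense. Next let $g\in J^2$ with $a\wedge\jn g\nle y$. By \eqref{tree}, every $t$ has a successor $ti$ with $g\nle v_{ti}$. Hence $\{\,b\mid g\le x_b\,\}$ is nowhere dense.

By the Baire Category Theorem, some branch $b$ lies in none of these countably many sets. Then $a\le\jn{x_b}$, since $H$ is meet-dense. Also $a\wedge\jn g\le y$ for all $g\in J^2$ below $x_b$. Lemma~\ref{lines} now gives $a=a\wedge\jn{x_b}\le y$, a contradiction.
\end{proof}

Trees of every depth occur already in rank three.

\begin{prop}\label{rankthree}
Let $R$ be an integral domain which is not a field. Then $\Sub(R^3)$ satisfies none of the identities $(\mathrm T_{2,d})$.
\end{prop}

\begin{proof}
Let $F$ be the field of fractions of $R$, and let $\pi\in R$ be a non-zero non-unit. Each finitely generated $R$-submodule of $F^3$ lies in a copy of $R^3$. So it suffices to find $(2,d)$-trees in the lattice of $R$-submodules of $F^3$. Put
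\[
f^*=(0,1,0),\qquad Z=F\cdot(0,0,1),\qquad a=Rf^*,\qquad y=\pi Rf^*.
\]
Call a basis $(e,f,g)$ of $F^3$ \emph{adapted} if $g\in Z$ and $f\in f^*+Z$. If $\Lambda$ is the $R$-span of an adapted basis and $N\ge0$, let
\[
Q(\Lambda,N)=\bigl[(\pi^N\Lambda,Z),\,(\pi^{-N}\Lambda,Z)\bigr].
\]
We show that $Q(\Lambda,2N+1)$ contains boxes $Q(\Lambda_0,N)$ and $Q(\Lambda_1,N)$ which together satisfy \eqref{tree}. It then follows by induction that $Q(\Lambda,2^d-1)$ is the root of a $(2,d)$-tree.

For $i=0,1$, let $\Lambda_i$ be the $R$-span of the adapted basis
\[
e_i=\pi^{-N}(e+if),\qquad f_i=f+ig,\qquad g_i=\pi^{N+1}g.
\]
Then $\pi^{N+1}\Lambda\subseteq\Lambda_i\subseteq\pi^{-N}\Lambda$, and so $Q(\Lambda_i,N)\subseteq Q(\Lambda,2N+1)$. Since $f=\pi^Ne_1-\pi^Ne_0$, we have $a\subseteq\pi^N\Lambda_0+\pi^N\Lambda_1+Z$. This is the first condition in \eqref{tree}.

For the second, let $rf^*\in(\pi^{-N}\Lambda_0\cap\pi^{-N}\Lambda_1)+Z$. Then, for some $s\in F$, the vector
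\[
rf+sg=rf_i+\pi^{-N-1}(s-ir)g_i
\]
belongs to $\pi^{-N}\Lambda_i$ for both values of $i$. Thus $s$ and $s-r$ lie in $\pi R$, whence $rf^*\in y$.
\end{proof}

We turn to the converse of Proposition~\ref{necessary}. Until Theorem~\ref{elem}, let $\CV$ be an $n$-distributive modular variety. Let $\CK$ be the class of lattices which satisfy every first-order sentence true in all the doubly algebraic members of $\CV$. Note that $\CK\subseteq\CV$.

\begin{lem}\label{transfer}
Let $\M\in\CK$. Then the points of $\M$ are join-dense, and each point $j$ has the following properties.
\begin{enumerate}[\upshape(i)]
\item If $j\le b\vee c$, then $j\le p\vee q$ for some $p\le b$ and $q\le c$, each of which is a point or~$0$.
\item If $j\nle b$, then $b$ is below a maximal element of $\{\,h\in M\mid j\nle h\,\}$.
\item Let $\CQ$ be a non-empty set of boxes, definable with parameters. Then the join $u^*$ of their lower ends and the meet $v^*$ of their upper ends exist in $\M^2$. If $j\le\jn{u^*}$ and $j\nle\jn{v^*}$, then there are $[u_i,v_i]\in\CQ$, for $i<3n$, with $j\le\jn{\bigvee_iu_i}$ and $j\nle\jn{\bigwedge_iv_i}$.
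\end{enumerate}
\end{lem}

\begin{proof}
All the assertions are first-order, (iii) giving one sentence for each defining formula. So we may assume that $\M$ is doubly algebraic. Then its points are join-dense, (i) follows from Lemma~\ref{lines} with $a=j$, and (ii) follows from the compactness of $j$ and Zorn's Lemma.

In (iii), the compactness of $j$ and (P) supply at most $n$ boxes which secure the first condition. For the second, take a copoint $h\ge\jn{v^*}$ with $j\nle h$. By the dual compactness of $h$ and the dual of (P), there are at most $n$ upper ends whose meet has first coordinate below $h$. The same holds for the second coordinate. We take all these boxes together, with repetitions if necessary.
\end{proof}

The first case of the next proof adapts an idea from stability theory: a bound on the depth of trees makes types definable (see Shelah~\cite[Chapter~II]{S90}).

\begin{prop}\label{normal}
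\named{Joins of normal ideals} Assume that $\CV$ satisfies $(\mathrm T_{3n,d})$ for some $d$, or that $n=2$. Let $I$ and $I'$ be normal ideals of $\M\in\CK$, and let $j$ be a point lying below every upper bound of $I\cup I'$. Then $j\le b\vee c$ for some $b\in I$ and $c\in I'$.
\end{prop}

\begin{proof}
Suppose, for a contradiction, that $j\nle\jn u$ for all $u\in I\times I'$.

First assume $(\mathrm T_{3n,d})$. Call a box \emph{$r$-deep} if it is the root of a $(3n,r)$-tree with $a=j$ and $y=j_*$. For each finite $r$ this is a definable property. Call $[u,v]$ \emph{surrounding} if $u\in I\times I'$ and $v$ is an upper bound of $I\times I'$. We prove by induction on $r$ that every surrounding box is $r$-deep. Since $M^2$ is a surrounding box, this will contradict Lemma~\ref{identity}.

Every box is $0$-deep. Assume the claim for $r$, let $[u,v]$ be surrounding, and let $\CQ$ be the set of $r$-deep boxes contained in it. Define $u^*$ and $v^*$ as in Lemma~\ref{transfer}(iii). The set $\CQ$ contains $[u\vee u',v]$ for each $u'\in I\times I'$. So $\jn{u^*}$ is an upper bound of $I\cup I'$, and $j\le\jn{u^*}$. It also contains $[u,v\wedge v']$ for each upper bound $v'$ of $I\times I'$. So $v^*\in I\times I'$ by normality, and $j\nle\jn{v^*}$. Lemma~\ref{transfer}(iii) supplies $3n$ members of $\CQ$ which satisfy \eqref{tree} with $a=j$ and $y=j_*$. Hence $[u,v]$ is $(r+1)$-deep.

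Now assume that $n=2$. For $b\in M$, let $H(b)$ be the set of maximal elements of $\{\,h\mid j\nle h\,\}$ which lie above $b$. We claim that if $H(b)$ and $H(c)$ intersect, then one contains the other. If not, take
\[
a_0\in H(b)\setminus H(c),\qquad a_1\in H(b)\cap H(c),\qquad a_2\in H(c)\setminus H(b).
\]
The maximality of $a_0$ and $a_2$ gives $j\le a_0\vee c\le a_0\vee(a_1\wedge a_2)$ and $j\le b\vee a_2\le(a_0\wedge a_1)\vee a_2$. This contradicts Lemma~\ref{chain}, and the claim follows.

For $b\in I$ and $c\in I'$ the sets $H(b)$ and $H(c)$ do intersect, by Lemma~\ref{transfer}(ii) applied to $b\vee c$. So either each $H(c)$ with $c\in I'$ contains some $H(b)$ with $b\in I$, or a single such $H(c)$ is contained in every such $H(b)$. Interchanging $I$ and $I'$ if necessary, we may assume the former. As $I$ is normal and $j\notin I$, there is an upper bound $h$ of $I$ with $j\nle h$, and we may take $h$ to be maximal. Then $h\in H(b)$ for all $b\in I$, and hence $h\in H(c)$ for all $c\in I'$. Thus $h$ is an upper bound of $I\cup I'$ which is not above $j$, a contradiction.
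\end{proof}

\begin{prop}\label{sufficient}
Under either hypothesis of Proposition~\ref{normal}, we have $\overline{\M}\in\CV$ for all $\M\in\CK$, and $\CV$ is elementarily generated.
\end{prop}

\begin{proof}
Let $\CJ$ be the set of ideals $I$ of $\M$ which contain every point belonging to $\cl(I)$. It includes all the normal ideals. Let $I,I'\in\CJ$. Every point in $\cl(I)\cap\cl(I')$ lies in $I\cap I'$. Hence $I\cap I'\in\CJ$ and, since the points are join-dense, $\cl(I\cap I')=\cl(I)\cap\cl(I')$.

Let $j$ be a point in $\cl(I\vee I')$. By Proposition~\ref{normal} and Lemma~\ref{transfer}(i), we have $j\le p\vee q$, where each of $p\in\cl(I)$ and $q\in\cl(I')$ is a point or $0$. Then $p\in I$ and $q\in I'$, so $j\in I\vee I'$. Thus $\CJ$ is a sublattice of $\Idl(\M)$. The map $\cl\colon\CJ\to\overline{\M}$ is surjective and preserves finite meets, and it preserves joins because $\cl$ is a closure operator. Therefore $\overline{\M}\in\Var(\M)\subseteq\CV$.

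The class of polarities $(M,M,\le)$, for $\M\in\CK$, is closed under ultraproducts. Its stable set lattices lie in $\CV$ and include, up to isomorphism, the doubly algebraic members of $\CV$. By Theorem~\ref{preserve} they generate $\CV$.
\end{proof}

We have reached the second classification.

\begin{thm}\label{elem}
\named{Elementarily generated modular varieties} For a variety $\CV$ of modular lattices the following are equivalent:
\begin{enumerate}[\upshape(1)]
\item $\CV$ is elementarily generated;
\item for every $m$ there is $d$ such that $\CV$ satisfies $(\mathrm T_{m,d})$;
\item for some $n$ and $d$, the variety $\CV$ is $n$-distributive and satisfies $(\mathrm T_{3n,d})$.
\end{enumerate}
\end{thm}

\begin{proof}
Proposition~\ref{necessary} shows that (1) implies (2), and Proposition~\ref{sufficient} that (3) implies (1). Assume (2). To obtain (3) we need only show that $\CV$ is $n$-distributive for some $n$. If it is not, Proposition~\ref{allspaces} gives a field $k$ such that $\CV$ contains the subspace lattices of all vector spaces over $k$. Then $\CV$ contains the lattice of $k[x]$-submodules of $k[x]^3$. By Proposition~\ref{rankthree}, this contradicts the case $m=2$ of (2).
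\end{proof}

The theorem applies equally to the graphs of \cite{CHP13}. For a reflexive graph $\X=(X,E)$, the map $\varphi\mapsto\varphi^{-1}(1)$ is an isomorphism from $\mathrm C(\X)$ onto the stable set lattice of $(X,X,X^2\setminus E)$; see \cite[Lemma~2.1]{CHP13} and \cite{CH14}. So an elementary class of reflexive graphs yields an elementarily generated variety. In the other direction, for non-trivial $\M\in\CK$ form the reflexive graph $\X_\M$ whose vertices are the pairs $(a,b)$ with $a\nle b$, and in which there is an edge from $(a,b)$ to $(c,d)$ when $a\nle d$. Then $\mathrm C(\X_\M)\cong\overline{\M}$, and the construction commutes with ultraproducts. Elementarily equivalent graphs give elementarily equivalent polarities. Hence a non-trivial modular variety satisfies the conditions of Theorem~\ref{elem} if and only if it is generated by the lattices $\mathrm C(\X)$, with $\X$ ranging over an elementary class of reflexive graphs.

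We end by comparing the two classifications.

\begin{thm}\label{fine}
\named{The converse of Fine's theorem} The following hold.
\begin{enumerate}[\upshape(i)]
\item Every $2$-distributive modular variety is elementarily generated.
\item No modular variety containing the subgroup lattice $\Sub(\mathbb Z^3)$ is elementarily generated. The variety generated by this lattice is nevertheless canonical.
\item The variety of all $n$-distributive modular lattices is canonical for every $n$, and is elementarily generated if and only if $n\le2$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (i) is contained in Proposition~\ref{sufficient}. The first assertion of (ii) follows from Propositions~\ref{necessary} and~\ref{rankthree}. Since $n$-distributivity implies $(n+1)$-distributivity, the remaining assertions follow from Theorem~\ref{dichotomy} and the well-known fact that $\Sub(\mathbb Z^3)$ is $3$-distributive.

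To verify this fact, let $A,B_0,\dots,B_3$ be subgroups of $\mathbb Z^3$, and let $x=b_0+\dots+b_3\in A$ with $b_i\in B_i$. There are integers $r_0,\dots,r_3$, with greatest common divisor $1$, such that $\sum_ir_ib_i=0$. Then $r_kx\in A\cap\sum_{i\ne k}B_i$ for each $k$, and $x$ is an integer combination of these four elements.
\end{proof}

\end{document}
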